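\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[colorlinks,breaklinks,allcolors=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Bnn}{\mathfrak{B}_{00}}
\newcommand{\Bn}{\mathfrak{B}_{0}}
\newcommand{\B}{\mathfrak{B}}

\begin{document}
\title{On the $W$-action on $B$-sheets and counting modulo $2$}
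\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X$ be a variety acted on by a connected reductive group with
  Borel subgroup $B$. Knop and Pezzini proved that, in characteristic
  $\ne2$, the Weyl group acts on the set of $B$-stable subvarieties of
  $X$ of maximal complexity. We give a short proof which treats all
  groups and all varieties at once. It rests on the fact that, for odd
  $q$, the Hecke algebra of a split reductive group over $\FF_q$
  becomes the group algebra of the Weyl group modulo $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field, $G$ a connected reductive
$\Bbbk$-group, $B$ a Borel subgroup, and $X$ a $G$-variety. Write
$\B(X)$ for the collection of closed irreducible subsets $Z\subseteq X$
with $BZ=Z$. Such a $Z$ has a \emph{complexity}
$c(Z)=\operatorname{trdeg}_\Bbbk\Bbbk(Z)^B$ and a \emph{rank} $r(Z)$,
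which is the rank of the lattice of weights of $B$-eigenfunctions in
$\Bbbk(Z)$. One always has $c(Z)\le c(X)$ (\cite{Vi86}; see
\cite[\S2]{Kn95} for arbitrary characteristic). We are concerned with
the finite set
\[
\Bn(X)=\{Z\in\B(X)\mid c(Z)=c(X)\}.
\]

Knop \cite{Kn95} attached an involution of $\Bn(X)$ to each simple
reflection of the Weyl group $W$. He showed that these involutions
define a $W$-action if $\Char\Bbbk=0$, or if $\Char\Bbbk\ne2$ and $X$ is
spherical, and that they need not do so in characteristic $2$. Knop and
Pezzini \cite{KP15} then settled all varieties in odd characteristic.
They start from Knop's spherical case and from his reduction to
homogeneous spaces $G/H$ with $G$ of rank $2$. Then they go through the
connected subgroups $H$, using known lists of spherical subgroups, the
cohomology of $\operatorname{SL}(2)$, and computations in $\mathsf G_2$.

In this paper we prove the theorem directly. No earlier case of it is
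assumed, no reduction to rank $2$ is made, and the only subgroups we
have to know are those of $\PGL(2)$.

The idea is as follows. After a specialization, everything is defined
over a finite field $\FF_q$ with $q$ odd. Then the Hecke operators give
a representation of $W$ on the $B(\FF_q)$-invariant functions
$X(\FF_q)\to\FF_2$. The orbits in any $Z\in\Bn(X)$ span a subspace whose
dimension grows at least like $q^{c(X)}$. A parity count on the
projective line shows that the simple reflections permute these
subspaces by Knop's rule, up to terms of larger rank and up to a
submodule of dimension $O(q^{c(X)-1})$. For large $q$ this submodule is
too small to make up for the failure of a relation of $W$.

Passing to a finite field, using a Hecke module, and filtering it by
rank are ideas from Knop's treatment of the spherical case
\cite[\S5]{Kn95}. That treatment follows Lusztig and Vogan \cite{LV83}
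and builds the module from $\ell$-adic sheaves; see \cite{KZ20} for a
real analogue. For spherical $X$, the formula of
Lemma~\ref{lemma:parity} is the reduction modulo $2$ of the formula for
a $W$-module which comes from Knop's work and is written out in
\cite[\S1]{KS26}. It is also classical that the Hecke algebra becomes
the group algebra modulo a prime dividing $q-1$. What we add is the use
of $\FF_2$-valued functions in place of sheaves, and the dimension count
which handles positive complexity.

\begin{notation}
  Varieties are irreducible, and stabilizers carry their reduced
  structure. We write $B=TU$ with $T$ a maximal torus and $U$ the
  unipotent radical. The set of simple roots is $S$. To $\alpha\in S$
  belong the reflection $s_\alpha$ and the parabolic subgroup
  $P_\alpha=B\cup Bs_\alpha B$. For a linear algebraic group $H$, the
  identity component is $H^\circ$ and the dimension of a maximal torus
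  is $\rk H$. We abbreviate $c=c(X)$.
\end{notation}

\section{The action of the simple reflections}\label{s:action}

The involutions are defined in \cite[\S4]{Kn95} (see also the table in
\cite[\S2]{KP15}). For $\alpha\in S$, the assignment $Z\mapsto P_\alpha
Z$ maps $\Bn(X)$ to itself, and each of its fibers contains at most two
elements of any given rank. For $Z\in\Bn(X)$ one puts
\begin{equation}\label{eq:def}
s_\alpha\cdot Z=
\begin{cases}
Z'&\text{if $Z'\in\Bn(X)\setminus\{Z\}$ has $P_\alpha Z'=P_\alpha Z$
and $r(Z')=r(Z)$,}\\
Z&\text{if there is no such $Z'$.}
\end{cases}
\end{equation}
This gives an action of the group $\Wt=\langle s_\alpha,\ \alpha\in
S\mid s_\alpha^2=e\rangle$ on $\Bn(X)$.

\begin{theorem}[Knop, Knop--Pezzini]\label{thm:main}
  If $\Char\Bbbk\ne2$ then, for every $G$-variety $X$, the action of
  $\Wt$ on $\Bn(X)$ factors through $W$.
\end{theorem}

The action preserves ranks, so the same holds for the subset $\Bnn(X)$
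of elements of rank $r(X)$. Thus the statement includes both Theorem~2.1
and Corollary~2.2 of \cite{KP15}. Its proof is completed in
\S\ref{s:points}. We begin by expressing \eqref{eq:def} in terms of
dimensions.

For a $B$-orbit $\cO=Bx$ put
\[
r(\cO)=\dim Bx-\dim Ux=\dim T-\rk B_x.
\]
If $\cO$ is a general orbit in $Z\in\B(X)$, then
\[
c(Z)=\dim Z-\dim\cO,\qquad r(Z)=r(\cO)
\]
(see \cite[\S2]{Kn95}). Indeed, the first equality is Rosenlicht's
theorem, and both sides of the second are the dimension of a general
$T$-orbit in the rational quotient of $Z$ by $U$.

By semicontinuity of orbit dimensions, we can partition $X$ into
finitely many irreducible, locally closed, $B$-stable \emph{strata}
$X_i$ such that all orbits in $X_i$ have the same dimension $d_i$ and
the same rank $r_i$. We fix such a partition. Then
\begin{equation}\label{eq:strata}
\dim X_i-d_i\le c,\qquad
\Bn(X)=\{\overline{X_i}\mid \dim X_i-d_i=c\}.
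\end{equation}
In fact, $\dim X_i-d_i=c(\overline{X_i})\le c$. If $Z\in\Bn(X)$, then
$Z\cap X_i$ is dense in $Z$ for some $i$, and $c=\dim Z-d_i\le\dim
X_i-d_i\le c$ forces $Z=\overline{X_i}$. We denote this stratum by
$Z^\circ$.

\begin{lemma}\label{lemma:finite}
  It suffices to prove Theorem~\ref{thm:main} for
  $\Bbbk=\overline{\FF}_p$ with $p$ odd.
\end{lemma}

\begin{proof}
  The set $P_\alpha\overline{X_i}$ is the closure of $P_\alpha X_i$. Two
  irreducible constructible sets have the same closure if and only if
  both have the dimension of their intersection. So, by \eqref{eq:def}
  and \eqref{eq:strata}, the $\Wt$-set $\Bn(X)$ is determined by the
  numbers
  \begin{equation}\label{eq:numbers}
  \dim X_i,\qquad d_i,\qquad r_i,\qquad
  \dim(P_\alpha X_i\cap P_\alpha X_j).
  \end{equation}

  Choose a finitely generated subring $A\subseteq\Bbbk$ containing
  $\frac12$ such that $X$ comes from a separated $A$-scheme $\cX$ of
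  finite type with an action of the split form of $G$, and the strata
  come from $B$-stable subschemes $\cX_i$. Consider the following
  conditions on the geometric fibers over a point of $\Spec A$: those of
  $\cX$ and of the $\cX_i$ are integral; the latter partition the
  former; the stabilizers in $B$ and in $U$ have constant dimension
  along each of them; and the numbers \eqref{eq:numbers} are the same as
  for $X$. These conditions are constructible, by the constructibility
  of images, of fiber dimensions, and of geometric integrality of fibers
  \cite[\S9]{EGA}. They hold at the generic point, hence at some closed
  point. Its residue field is finite of odd characteristic $p$. The
  geometric fiber there is a variety over $\overline{\FF}_p$, acted on
  by a group with the root datum of $G$, and it has the same $\Wt$-set
  $\Bn$ as $X$.
\end{proof}

\section{Single orbits}\label{s:orbits}

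In this section we apply the rule \eqref{eq:def} to individual
$B$-orbits. Let $\alpha\in S$. For $x\in X$ let $K_x$ be the image of
$(P_\alpha)_x$ in $\Aut(P_\alpha/B)\cong\PGL(2)$. For a $B$-orbit $\cO$
put
\[
\cO_x=\{gB\in P_\alpha/B\mid g^{-1}x\in\cO\}.
\]
Then $\cO_{gx}=g\cO_x$ for $g\in P_\alpha$, and $\cO\mapsto\cO_x$ is a
bijection from the $B$-orbits in $P_\alpha x$ to the $K_x$-orbits in
$P_\alpha/B\cong\PP^1$. If $y=g^{-1}x$, the stabilizer of $gB$ in
$(P_\alpha)_x$ is $gB_yg^{-1}$. Hence $\dim B_y$ and $\rk B_y$ exceed
the dimension and the rank of the stabilizer of $gB$ in $K_x$ by those
of the kernel of $(P_\alpha)_x\to K_x$, which do not depend on $g$.

Let $F_\alpha$ be the set of all $x$ such that $K_x$ is finite. It is
$P_\alpha$-stable, and
\begin{equation}\label{eq:finite}
\dim B_y=\dim(P_\alpha)_x\qquad
\text{for all $x\in F_\alpha$ and $y\in P_\alpha x$.}
\end{equation}
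For $x\notin F_\alpha$, the list of connected subgroups of $\PGL(2)$
leaves the following possibilities, in a suitable coordinate on $\PP^1$.
The last column gives the ranks of the corresponding $B$-orbits, $m$
being the rank of the open one.
\[
\begin{array}{clll}
\text{Type}&K_x^\circ&K_x\text{-orbits}&\text{ranks}\\
\noalign{\smallskip}\hline\noalign{\smallskip}
(G)&\PGL(2)&\PP^1&m\\
(U)&\GG_a\text{ or }\GG_a\rtimes\GG_m\quad
  &\PP^1\setminus\{\infty\},\ \{\infty\}&m,\ m\\
(N)&\GG_m&\PP^1\setminus\{0,\infty\},\ \{0,\infty\}&m,\ m-1\\
(T)&\GG_m&\PP^1\setminus\{0,\infty\},\ \{0\},\ \{\infty\}\quad
  &m,\ m-1,\ m-1
\end{array}
\]
If $\cO\not\subseteq F_\alpha$ and $P_\alpha\cO$ contains a second
$B$-orbit of rank $r(\cO)$, we call that orbit $s_\alpha\cO$. In all
other cases we put $s_\alpha\cO=\cO$. For $\cO\not\subseteq F_\alpha$
and $x\in P_\alpha\cO$, the table shows:

\begin{itemize}
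\item[$(*)$] We have $s_\alpha\cO\ne\cO$ if and only if $\cO_x$ is a
  point or the complement of a point. In that case
  $P_\alpha\cO\setminus\cO$ consists of $s_\alpha\cO$ and at most one
  more orbit, which has larger rank.
\end{itemize}

On sufficiently general orbits this operation agrees with
\eqref{eq:def}.

\begin{lemma}\label{lemma:general}
  There are dense open $B$-stable subsets $Z^*\subseteq Z^\circ$, for
  $Z\in\Bn(X)$, with the following property. If $\alpha\in S$, if
  $Z,Z_1\in\Bn(X)$, and if $\cO\subseteq Z^*$ is an orbit with
  $s_\alpha\cO\subseteq Z_1^*$, then $Z_1=s_\alpha\cdot Z$.
\end{lemma}

\begin{proof}
  We choose the sets $Z^*$ such that, for all $\alpha\in S$ and
  $V\in\Bn(X)$:
  \begin{itemize}
  \item[(a)] if $Z\not\subseteq P_\alpha V$, then
    $Z^*\cap P_\alpha V=\emptyset$;
  \item[(b)] if $P_\alpha Z=P_\alpha V$, then
    $Z^*\subseteq P_\alpha V^\circ$.
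  \end{itemize}
  For (a), remove $P_\alpha V$ from $Z^\circ$. For (b), remove the
  closure of $P_\alpha V\setminus P_\alpha V^\circ$. This is a proper
  closed $P_\alpha$-stable subset of $P_\alpha Z$, so it does not
  contain $Z$.

  Now let $\cO$ be as in the statement. Then $r(Z_1)=r(Z)$. Since
  $\cO\subseteq P_\alpha Z_1$ and $s_\alpha\cO\subseteq P_\alpha Z$,
  condition (a) gives $P_\alpha Z=P_\alpha Z_1=:Y$. If $s_\alpha\cdot
  Z=Z$, then $Z_1=Z$ by \eqref{eq:def}.

  Suppose that $V:=s_\alpha\cdot Z\ne Z$. By (b), the set $P_\alpha\cO$
  meets $Y^\circ$, $Z^\circ$ and $V^\circ$. So it contains $B$-orbits of
  dimensions $\dim Y-c$, $\dim Z-c$ and $\dim V-c$. These numbers are
  not all equal, because $Z$ or $V$ is a proper subvariety of $Y$. Hence
  $\cO\not\subseteq F_\alpha$ by \eqref{eq:finite}. An orbit in
  $P_\alpha\cO\cap V^\circ$ differs from $\cO$ and has the same rank, so
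  it is $s_\alpha\cO$. Therefore $Z_1=V$.
\end{proof}

We fix these pairwise disjoint sets $Z^*$ and denote the complement of
their union by $D$. By \eqref{eq:strata},
\begin{equation}\label{eq:D}
\dim(D\cap X_i)\le d_i+c-1\qquad\text{for all $i$.}
\end{equation}

\section{Rational points}\label{s:points}

\emph{In this section $\Bbbk=\overline{\FF}_p$ with $p$ odd.}

Fix a finite subfield over which $G$, $B$, $T$, $X$, the action, and the
sets $Z^*$ are defined, and over which $T$ is split. Let $\FF_q$ run
through its finite extensions. We write $C(q)$ for the set of
$\FF_q$-rational points in a subset $C$ of a variety over this subfield.
We use the estimates of Lang and Weil \cite{LW54} in the following form:
as $q\to\infty$, one has $|C(q)|=O(q^{\dim C})$ if $C$ is constructible,
and $|C(q)|\sim q^{\dim C}$ if $C$ is a geometrically irreducible
variety defined over the fixed subfield.

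Let $M$ be the $\FF_2$-vector space of $B(q)$-invariant functions
$X(q)\to\FF_2$. The Hecke operators
\[
(\tau_\alpha f)(x)=\sum_{g\in B(q)s_\alpha B(q)/B(q)}f(g^{-1}x),
\qquad\alpha\in S,
\]
satisfy the braid relations of $W$ and
$\tau_\alpha^2=(q-1)\tau_\alpha+q$. These are Iwahori's relations in the
integral double coset ring of $(G(q),B(q))$, a consequence of the Bruhat
decomposition (\cite{Iw64}, \cite[\S8.4]{GP00}). Since $q$ is odd, we
get $\tau_\alpha^2=1$ on $M$. Thus \emph{$s_\alpha\mapsto\tau_\alpha$ is
a representation of $W$ on $M$}.

For a $B$-stable subset $C\subseteq X$ let $e_C\in M$ be the
characteristic function of $C(q)$.

\begin{lemma}\label{lemma:parity}
  Let $\cO\not\subseteq F_\alpha$ be a $B$-orbit with
  $\cO(q)\ne\emptyset$. Then
  \[
  \tau_\alpha e_\cO=
  \begin{cases}
  e_\cO&\text{if }s_\alpha\cO=\cO,\\
  e_{P_\alpha\cO\setminus\cO}&\text{if }s_\alpha\cO\ne\cO.
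  \end{cases}
  \]
\end{lemma}

\begin{proof}
  The set $P_\alpha(q)/B(q)$ consists of the $q+1$ rational points of
  $P_\alpha/B$. So the value of $(1+\tau_\alpha)e_\cO$ at $x\in X(q)$ is
  $|\cO_x(q)|$ modulo $2$. It is zero if $x\notin P_\alpha\cO$. Let
  $x\in P_\alpha\cO$. The orbit $\cO$ is stable under Frobenius because
  it has a rational point, and therefore $\cO_x$ is stable as well.

  If $s_\alpha\cO\ne\cO$ then, by $(*)$, the set $\cO_x$ has $1$ or $q$
  rational points. Hence $(1+\tau_\alpha)e_\cO=e_{P_\alpha\cO}$.
  Otherwise $\cO_x$ is the whole line, a pair of points, or the
  complement of a pair. A Frobenius-stable pair has $0$ or $2$ rational
  points, and $q+1$ is even. Hence $(1+\tau_\alpha)e_\cO=0$.
\end{proof}

For $Z\in\Bn(X)$ let $M_Z\subseteq M$ be the span of the functions
$e_\cO$ with $\cO\subseteq Z^*$. Let $N\subseteq M$ be the $W$-submodule
generated by
\begin{itemize}
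\item the $B(q)$-invariant functions supported on $D(q)$, and
\item the $P_\alpha(q)$-invariant functions supported on $F_\alpha(q)$,
  for all $\alpha\in S$.
\end{itemize}

\begin{lemma}\label{lemma:count}
  If $q$ is large, then $\dim N<\dim M_Z$ for all $Z\in\Bn(X)$.
\end{lemma}

\begin{proof}
  First we show that $\dim N=O(q^{c-1})$. By \eqref{eq:finite}, the set
  $F_\alpha$ is contained in the constructible set
  $E_\alpha=\{x\mid\dim(P_\alpha)_x=\dim B_x\}$. Let $(H,C,E)$ be
  $(B,D,D)$ or one of the triples $(P_\alpha,F_\alpha,E_\alpha)$, and
  put
  \[
  I=\{(h,x)\in H\times E\mid hx=x\}.
  \]
  The fibers of $I$ over $E\cap X_i$ have dimension $\dim B-d_i$. Thus
  $\dim I\le\dim B+c-1$ for $H=B$ by \eqref{eq:D}, and $\dim I\le\dim
  B+c$ for $H=P_\alpha$ by \eqref{eq:strata}. In both cases $\dim
  I\le\dim H+c-1$. By Burnside's lemma, the number of $H(q)$-orbits in
  $C(q)$ is at most $|I(q)|/|H(q)|=O(q^{c-1})$. The characteristic
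  functions of these orbits generate the module $N$, and each of them
  contributes at most $|W|$ to its dimension.

  Next let $n_1,\ldots,n_k$ be the cardinalities of the non-empty sets
  $\cO(q)$ with $\cO\subseteq Z^*$. Then $k=\dim M_Z$ and $\sum
  n_j=|Z^*(q)|\sim q^{\dim Z}$. Moreover, $\sum n_j^2$ counts the
  rational points of the constructible set $\{(x,y)\in Z^*\times Z^*\mid
  y\in Bx\}$, which has dimension $2\dim Z-c$. The Cauchy--Schwarz
  inequality gives
  \[
  \dim M_Z\ge\Big(\sum n_j\Big)^2\Big/\sum n_j^2\ge\varepsilon q^{c}
  \]
  for large $q$, with $\varepsilon>0$ independent of $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lemma:finite} we may work in the setting of this
  section. Fix $q$ as in Lemma~\ref{lemma:count}, and put
  \[
  M^{>j}=N+\sum_{V\in\Bn(X),\ r(V)>j}M_V.
  \]
  Every $B$-orbit lies in $D$ or in one of the sets $V^*$. Hence
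  $M^{>j}$ contains $e_\cO$ for every orbit $\cO$ of rank $>j$. We claim
  that, for all $\alpha\in S$ and $Z\in\Bn(X)$,
  \begin{equation}\label{eq:step}
  \tau_\alpha M_Z\subseteq M_{s_\alpha\cdot Z}+M^{>r(Z)}.
  \end{equation}
  Let $\cO\subseteq Z^*$ be an orbit with $e_\cO\ne0$. Then
  \[
  \tau_\alpha e_\cO\equiv e_{s_\alpha\cO}\pmod{M^{>r(Z)}}.
  \]
  For $\cO\not\subseteq F_\alpha$ this follows from
  Lemma~\ref{lemma:parity} and $(*)$. For $\cO\subseteq F_\alpha$ we
  have $s_\alpha\cO=\cO$, and $(1+\tau_\alpha)e_\cO$ lies in $N$ because
  it is $P_\alpha(q)$-invariant and supported on $F_\alpha(q)$. By
  Lemma~\ref{lemma:general}, the orbit $s_\alpha\cO$ is contained in
  $(s_\alpha\cdot Z)^*$ or in $D$. So $e_{s_\alpha\cO}\in
  M_{s_\alpha\cdot Z}+N$, which proves \eqref{eq:step}.

  Since $r(s_\alpha\cdot Z)=r(Z)$, it follows from \eqref{eq:step} that
  each $M^{>j}$ is a $W$-submodule. Let $\Wt$ act on $M$ through $W$.
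  Induction on the length of $w\in\Wt$ now yields
  \[
  wM_Z\subseteq M_{w\cdot Z}+M^{>r(Z)}.
  \]
  Suppose that $w$ maps to the identity of $W$ but $w\cdot Z\ne Z$. Then
  \[
  M_Z=wM_Z\subseteq N+\sum_{V\ne Z}M_V.
  \]
  Restriction of functions to $Z^*(q)$ is injective on $M_Z$ and is zero
  on $M_V$ for $V\ne Z$. Therefore $\dim M_Z\le\dim N$, contradicting
  Lemma~\ref{lemma:count}.
\end{proof}

\begin{thebibliography}{LW54}

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28}
(1966).

\bibitem[GP00]{GP00} M.~Geck, G.~Pfeiffer, \emph{Characters of finite
Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press,
2000.

\bibitem[Iw64]{Iw64} N.~Iwahori, \emph{On the structure of a Hecke ring
of a Chevalley group over a finite field}, J. Fac. Sci. Univ. Tokyo
Sect.~I \textbf{10} (1964), 215--236.

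\bibitem[KS26]{KS26} G.~Kapon, G.~Shtotland, \emph{On representations of
Weyl groups attached to spherical varieties}, arXiv:2607.24108.

\bibitem[Kn95]{Kn95} F.~Knop, \emph{On the set of orbits for a Borel
subgroup}, Comment. Math. Helv. \textbf{70} (1995), 285--309.

\bibitem[KP15]{KP15} F.~Knop, G.~Pezzini, \emph{On the $W$-action on
$B$-sheets in positive characteristic}, Represent. Theory \textbf{19}
(2015), 9--23; arXiv:1308.1495.

\bibitem[KZ20]{KZ20} F.~Knop, V.~S.~Zhgoon, \emph{Complexity of actions
over perfect fields}, arXiv:2006.11659.

\bibitem[LW54]{LW54} S.~Lang, A.~Weil, \emph{Number of points of
varieties in finite fields}, Amer. J. Math. \textbf{76} (1954),
819--827.

\bibitem[LV83]{LV83} G.~Lusztig, D.~A.~Vogan, \emph{Singularities of
closures of $K$-orbits on flag manifolds}, Invent. Math. \textbf{71}
(1983), 365--379.

\bibitem[Vi86]{Vi86} \`E.~B.~Vinberg, \emph{Complexity of actions of
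reductive groups}, Funct. Anal. Appl. \textbf{20} (1986), 1--11.

\end{thebibliography}

\end{document}
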